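\documentclass[a4paper]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bA}{\mathbf{A}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A Short Proof of Hardness of Approximating\\ Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof, starting from ordinary Label Cover, that coloring $3$-colorable
  graphs with any constant number of colors is NP-hard. This contains the gap of $K$ versus
  $2^{K^{1/3}}$ of Huang \cite{huang}, and simplifies the recent argument of
  OpenAI \cite{openai}.
\end{abstract}

\section{Introduction}
This paper gives a simpler proof that the chromatic number is hard to approximate even when
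it is bounded by a constant. The input is a graph promised to be $K$-colorable, and the task
is to color it properly from a larger palette. The known algorithms, such as that of Karger,
Motwani and Sudan \cite{kms}, use $n^{\Omega(1)}$ colors on $n$-vertex graphs already for $K=3$.
As for hardness, Khot \cite{khot} ruled out $K^{\Omega(\log K)}$ colors for large $K$.
Huang \cite{huang} raised this to $2^{K^{1/3}}$ using the PCP of Chan \cite{chan}, and
Krokhin, Opr\v{s}al, Wrochna and \v{Z}ivn\'y \cite{kowz} amplified Huang's theorem to
$\binom{K}{\lfloor K/2\rfloor}-1$ for all $K\ge4$.
Recently Fei, Minzer and Wang \cite{fmw} proved the $4$-to-$1$ Games Conjecture with perfect
completeness. Through the reductions of \cite{dmr,gs,kowz}, this rules out every constant
number of colors for $K=3$. Each of these proofs depends on a specialized PCP.

The closest work to ours is by OpenAI \cite{openai}, where the gap of $3$ versus any constant
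is obtained directly from Label Cover. We take several ideas from that paper.
Labels receive phases on a circle, and a random point is a sum of independent layers scaled by
coefficients in $[0,1]$. A layer with coefficient $1$ absorbs shifts.
A junta theorem extracts short lists of labels, which are projected to a common label set.
Finally the lists are \emph{aligned}: each label is assigned to a layer that takes part in all
of its occurrences.

The remaining work in \cite{openai} lies in two steps, and we replace both.
First, alignment is proved there by combining minimax, Ramsey theory and an argument about
order-invariant random arrays. We sample the layers independently instead of along a chain,
and alignment becomes one application of the Loomis--Whitney inequality.
Second, \cite{openai} concludes with an influence estimate for geometrically distributed
coefficients. We view the coefficients, with signs, as a point on a sphere, and apply the
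Borsuk--Ulam theorem. (Topology was used earlier for hardness of coloring, in other ways, in
\cite{drs,kowz}.) The reduction also becomes a plain long-code graph, so the shortest-path
pseudometric, vertex multiplicities and Lipschitz extensions of \cite{openai} are not needed.
We prove the following.

\begin{theorem}
  \label{thm:main}
  For every integer $s\ge3$, it is NP-hard to distinguish $3$-colorable graphs from graphs
  that are not $s$-colorable. In particular, for all sufficiently large $K$, coloring a
  $K$-colorable graph with $2^{K^{1/3}}$ colors is NP-hard.
\end{theorem}

The second statement is the main theorem of \cite{huang}. It follows from the first with
$s=\lfloor 2^{K^{1/3}}\rfloor$, since a $3$-colorable graph is $K$-colorable.
Our reduction is deterministic.

The first statement is already in \cite{fmw,openai}, so the contribution here is the proof.
The result of \cite{openai} is stronger in that it also excludes large independent sets in the
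soundness case. Our argument bounds only the chromatic number.

\section{Label Cover and Juntas}
This section describes the reduction and states the four standard theorems that we use.

A Label Cover instance consists of disjoint vertex sets $U,V$, a nonempty multiset $E$ of
edges $e=(u,v)\in U\times V$, label sets $\Sigma_U,\Sigma_V$, and a map
$\pi_e:\Sigma_U\to\Sigma_V$ for each edge. A labeling $\lambda$ gives each vertex a label from
the set of its side, and satisfies $e=(u,v)$ if $\pi_e(\lambda(u))=\lambda(v)$.
The value of the instance is the largest fraction of edges that a labeling satisfies.
The PCP theorem \cite{almss,as} and parallel repetition \cite{raz} give the following.

\begin{theorem}
  \label{thm:labelcover}
  For every $\sigma>0$ there are finite sets $\Sigma_U,\Sigma_V$ for which it is NP-hard to
  distinguish Label Cover instances of value $1$ from instances of value at most $\sigma$.
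\end{theorem}

As in \cite{dgkr,chan,openai}, we work with tuples that mix the two sides. Fix an integer $N$.
A \emph{question} is a tuple $q\in(U\cup V)^N$. If $A\subseteq[N]$ is the set of positions
where $q$ has a vertex of $U$, then the labels of $q$ form the set
\[
  M_A=\{a=(a_1,\dots,a_N) : a_n\in\Sigma_U \text{ for } n\in A,\ a_n\in\Sigma_V \text{ for } n\notin A\}.
\]
Now fix a tuple of edges $\be=(e_1,\dots,e_N)$, where $e_n=(u_n,v_n)$.
Let $q_A$ be the question with $u_n$ in the positions $n\in A$ and $v_n$ elsewhere.
For $B\subseteq A$, let $\pi_{A,B}:M_A\to M_B$ apply $\pi_{e_n}$ in each position
$n\in A\setminus B$ and the identity elsewhere. These maps are compatible with composition.
\emph{Once $\be$ is fixed, we regard a function $x$ on $M_B$ also as the function
$x\circ\pi_{A,B}$ on $M_A$, for any $A\supseteq B$.}
In particular, any two such functions can be compared on $M_{[N]}$.

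Our graph has a ternary long code for each question, in the usual way (compare \cite{dmr}).

\begin{definition}
  \label{def:graph}
  The vertices of the graph $G$ are the pairs $(q,x)$, where $q$ is a question and $x$ is a
  function from the labels of $q$ to $\{0,1,2\}$. For every $\be\in E^N$ and
  $A,B\subseteq[N]$, join $(q_A,x)$ to $(q_B,x')$ if $x$ and $x'$ differ at every point of
  $M_{[N]}$.
\end{definition}

There are no loops, because $q_A=q_B$ forces $A=B$. When $N,\Sigma_U,\Sigma_V$ are fixed,
$G$ can be built in polynomial time.

The analysis uses three classical facts. The last is a form of the Borsuk--Ulam theorem.

\begin{theorem}[Friedgut \cite{friedgut}]
  \label{thm:friedgut}
  Let $\varepsilon>0$, and let $g:\{0,1\}^r\to\{0,1\}$ have total influence
  $\sum_i\Pr_y[g(y)\ne g(y\oplus 1_i)]\le b$. Then $g$ agrees, outside an $\varepsilon$
  fraction of inputs, with a function of at most $d_0(b,\varepsilon)$ bits, where
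  $d_0(b,\varepsilon)$ does not depend on $r$.
\end{theorem}

\begin{theorem}[Loomis--Whitney \cite{lw}]
  \label{thm:lw}
  Let $A_1,\dots,A_s$ be independent uniform elements of a finite set, and for each $j$ let
  $\mathcal{E}_j$ be an event determined by $(A_i)_{i\ne j}$. Then
  $\Pr[\bigcap_j\mathcal{E}_j]^{s-1}\le\prod_j\Pr[\mathcal{E}_j]$.
\end{theorem}

\begin{theorem}[{Lyusternik--Shnirelman, see \cite[Theorem 2.1.1]{matousek}}]
  \label{thm:ls}
  If $s$ closed sets cover the sphere $\{w\in\R^s:\|w\|_\infty=1\}$, then one of them contains
  a pair $w,-w$.
\end{theorem}

We need Friedgut's theorem in a version for the solid cube, where $\dist$ denotes
$\ell_\infty$-distance. This version is essentially Austin's theorem \cite{austin}, on which
\cite{openai} relies. We include a short derivation.

\begin{lemma}
  \label{lem:junta}
  For all $\delta,\varepsilon>0$ there is $d=d(\delta,\varepsilon)\ge1$ with the following
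  property. For every finite set $I$ and Borel set $Z\subseteq[0,1)^I$, there is
  $J(Z)\subseteq I$ of size at most $d$ such that, whenever random points $\theta,\theta'$ are
  each uniform in $[0,1)^I$ and always agree on $J(Z)$,
  \[
    \Pr[\theta\in Z \text{ and } \dist(\theta',Z)\ge\delta]\le\varepsilon .
  \]
\end{lemma}

\begin{proof}
  We may assume $Z\ne\emptyset$. The function $\Phi=\dist(\cdot,Z)$ is $1$-Lipschitz for
  $\ell_\infty$, so it is differentiable with $\sum_{a\in I}|\partial_a\Phi|\le1$ almost
  everywhere. Choose $\ell\ge1$ with $2^{-\ell}\le\delta/3$. Identify the grid
  $\{0,2^{-\ell},\dots,1-2^{-\ell}\}^I$ with a Boolean cube by writing each coordinate with
  $\ell$ bits. Pick $z\in[0,2^{-\ell})^I$ and $\tau\in[\delta/3,2\delta/3]$ uniformly. For a
  grid point $y$, let $g(y)=1$ if $\Phi(y+z)\le\tau$, and $g(y)=0$ otherwise.

  Flipping a bit of $y_a$ changes $\Phi(y+z)$ by at most the integral of $|\partial_a\Phi|$
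  over the unit segment of the cube through $y+z$ in direction $a$. So it changes $g(y)$ with
  probability, over $\tau$, at most $3/\delta$ times this integral. For uniform $y$ the point
  $y+z$ is uniform in $[0,1)^I$. Hence the expected total influence of $g$ is at most
  $(3\ell/\delta)\sum_a\int_{[0,1)^I}|\partial_a\Phi|\le3\ell/\delta$.
  Fix $z,\tau$ for which this bound holds. By Theorem \ref{thm:friedgut}, $g$ is
  $\varepsilon/2$-close to a function $g'$ of at most $d_0(3\ell/\delta,\varepsilon/2)$ bits.
  Let $J(Z)$ be the set of coordinates containing these bits.

  Round $\theta,\theta'$ down to grid points $y,y'$. Each is uniform, and $g'(y)=g'(y')$, so
  $\Pr[g(y)\ne g(y')]\le\varepsilon$. The points $y+z$ and $y'+z$ are at distance less than
  $\delta/3$ from $\theta$ and $\theta'$ respectively. Thus $\theta\in Z$ implies $g(y)=1$, and
  $\dist(\theta',Z)\ge\delta$ implies $g(y')=0$.
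\end{proof}

\section{Hardness of Approximating Chromatic Number}
We now prove Theorem \ref{thm:main}. Given $s$, set
\[
  m=12s,\qquad \Gamma=\bigl\{t\in\{0,\tfrac1m,\dots,1\}^s:\max_j t_j=1\bigr\},\qquad
  \varepsilon=\frac{1}{2s4^s|\Gamma|},
\]
\[
  d=d(1/m,\varepsilon),\qquad D=sd|\Gamma|,\qquad \gamma=(2D)^{-2s},\qquad
  \sigma=\frac{\gamma}{2D^2},
\]
and choose $N$ with $(1-4^{-s})^N\le\gamma/2$. All of these depend only on $s$.
Take a Label Cover instance from Theorem \ref{thm:labelcover} with this $\sigma$, and let $G$
be the graph of Definition \ref{def:graph}.

Completeness is immediate. If $\lambda$ satisfies every edge, give $(q,x)$ the color
$x(\lambda(q_1),\dots,\lambda(q_N))$. For an edge of $G$ arising from $\be$, the colors of its
ends are the values of $x$ and $x'$ at $(\lambda(u_1),\dots,\lambda(u_N))\in M_{[N]}$, and
these differ. So $G$ is $3$-colorable.

For soundness, suppose that the value is at most $\sigma$ and that $\chi$ is a proper
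$s$-coloring of $G$. The plan is to map a sphere into $G$ and pull back $\chi$. The map will
jump where a coordinate of the sphere changes sign, but we arrange that the jumps avoid the few
labels on which the color depends. Theorem \ref{thm:ls} then yields a monochromatic edge.

Let $\T=\R/\mathbb{Z}$. For a $\T$-valued function $x$, let $\|x\|$ be the largest distance of
a value of $x$ from $0$. For $x:M_A\to\T$, write $\chi(q_A,x)$ for the color of the vertex
$(q_A,\lfloor3x\rfloor)$, where values of $x$ are represented in $[0,1)$.
Two points of $\T$ at distance at least $1/3$ are rounded differently. So for every $\be$ and
all $x:M_A\to\T$, $x':M_B\to\T$,
\begin{equation}
  \label{eq:edge}
  \|x-x'-\tfrac12\|\le\tfrac16 \text{ on } M_{[N]}
  \quad\Longrightarrow\quad \chi(q_A,x)\ne\chi(q_B,x').
\end{equation}

A \emph{frame} is a pair $(\be,\bA)$, where $\be\in E^N$ and $\bA=(A_1,\dots,A_s)$ is a tuple
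of subsets of $[N]$. Given a frame and $t\in\Gamma$, let $\supp t=\{j:t_j>0\}$ and
\[
  A(t)=\bigcup_{j\in\supp t}A_j,\qquad I_t=\{(j,a):j\in\supp t,\ a\in M_{A_j}\}.
\]
A point $\theta\in[0,1)^{I_t}$ consists of one function $\theta_j:M_{A_j}\to[0,1)$ for each
$j\in\supp t$. Define a function $X_t(\theta):M_{A(t)}\to\T$ and its color by
\[
  X_t(\theta)=\sum_{j\in\supp t}t_j\theta_j \bmod 1,\qquad
  \chi_t(\theta)=\chi\bigl(q_{A(t)},X_t(\theta)\bigr).
\]
Fix once and for all a choice of the sets $J(Z)$ in Lemma \ref{lem:junta}, for $\delta=1/m$ and
our $\varepsilon$. The color classes of $\chi_t$ are Borel, so we may put
\[
  J_t=\bigcup_{k\in[s]}J\bigl(\chi_t^{-1}(k)\bigr)\subseteq I_t,\qquad
  L_t=\{\pi_{A_j,\emptyset}(a):(j,a)\in J_t\}\subseteq M_\emptyset .
\]
Then $J_t$ is determined by the function $\chi_t$, and $\sum_t|J_t|\le D$.
The next definition is the alignment property of \cite{openai}, in our setting.

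\begin{definition}
  \label{def:good}
  A frame is good if there is a map $\kappa:M_\emptyset\to[s]$ such that
  $\kappa(c)\in\supp t$ for all $t\in\Gamma$ and $c\in L_t$.
\end{definition}

\begin{lemma}
  \label{lem:main}
  If the Label Cover instance has value at most $\sigma$, then some frame is good.
\end{lemma}

We first finish the proof of Theorem \ref{thm:main} assuming the lemma. Fix a good frame and
its map $\kappa$. For $S\subseteq[s]$, let $h_S:M_\emptyset\to\T$ equal $1/2$ on
$\kappa^{-1}(S)$ and $0$ elsewhere. Writing $\bar S=[s]\setminus S$, we have
$h_S-h_{\bar S}=1/2$ everywhere.

Choose $\theta=(\theta_1,\dots,\theta_s)$ with $\theta_j\in[0,1)^{M_{A_j}}$ uniformly at random.
For each $t\in\Gamma$ fix an index $i(t)$ with $t_{i(t)}=1$. Let $\theta^{t,S}\in[0,1)^{I_t}$
be obtained from $(\theta_j)_{j\in\supp t}$ by adding $h_S$ to $\theta_{i(t)}$ modulo $1$.
This point is uniform, and because $t_{i(t)}=1$,
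\[
  X_t(\theta^{t,S})=X_t(\theta)+h_S .
\]
If $S\cap\supp t=S'\cap\supp t$, then $h_S=h_{S'}$ on $L_t$ by Definition \ref{def:good}, so
$\theta^{t,S}$ and $\theta^{t,S'}$ agree on $J_t$. Apply Lemma \ref{lem:junta} to each such
pair and each color class of $\chi_t$. The total failure probability is at most
$|\Gamma|4^ss\varepsilon=1/2$, so we can fix a $\theta$ with the following property.
\begin{itemize}
  \item[$(*)$] Whenever $S\cap\supp t=S'\cap\supp t$, there is $\eta\in[0,1)^{I_t}$ with
    $\chi_t(\eta)=\chi_t(\theta^{t,S})$ and $\|\eta-\theta^{t,S'}\|_\infty<1/m$.
\end{itemize}

Now color the sphere $\{w\in\R^s:\|w\|_\infty=1\}$. To a point $w$ associate $t\in\Gamma$ and
$S\subseteq[s]$ by
\[
  t_j=\lfloor m|w_j|\rfloor/m,\qquad S=\{j:w_j<0\},
\]
and give $w$ the color $\chi_t(\theta^{t,S})$. By Theorem \ref{thm:ls}, applied to the closures
of the $s$ color classes, there are points $w,w'$ of the same color $k$ with
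$\|w+w'\|_\infty<1/m$. Let $(t,S)$ and $(t',S')$ be associated with them. Then
$\|t-t'\|_\infty\le1/m$. For $j\in\supp t'$ we have $|w'_j|\ge1/m$, so $w_j$ is nonzero and of
the opposite sign. Hence $S'\cap\supp t'=\bar S\cap\supp t'$, and $(*)$ gives a point $\eta$
with $\chi_{t'}(\eta)=k$ and $\|\eta-\theta^{t',\bar S}\|_\infty<1/m$.

Put $x=X_t(\theta)+h_S$ and $x'=X_{t'}(\eta)$, so that
$\chi(q_{A(t)},x)=\chi(q_{A(t')},x')=k$. On $M_{[N]}$ we have
\[
  \|x-x'-\tfrac12\|
  \le\|X_t(\theta)-X_{t'}(\theta)\|+\|X_{t'}(\theta^{t',\bar S})-X_{t'}(\eta)\|
  \le\frac sm+\frac sm=\frac16 .
\]
This contradicts \eqref{eq:edge}. So $G$ is not $s$-colorable, and Theorem \ref{thm:main}
follows.

\begin{proof}[Proof of Lemma \ref{lem:main}]
  Choose $\be\in E^N$ and subsets $A_1,\dots,A_s,A'_1,\dots,A'_s$ of $[N]$ uniformly and
  independently. Let $L$ and $L'$ be the sets $\bigcup_tL_t$ of the frames $(\be,\bA)$ and
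  $(\be,\bA')$. We first show that they rarely meet.

  Except with probability $(1-4^{-s})^N\le\gamma/2$, some position $n$ lies in every $A_j$ and
  in no $A'_j$. Fix such $\bA,\bA',n$, and fix all edges of $\be$ other than $e_n=(u_n,v_n)$.
  In the first frame, every question $q_{A(t)}$ has $u_n$ in position $n$, and every map
  $\pi_{A(t),A_j}$ is the identity there. So the functions $\chi_t$, and with them the sets
  $J_t$, depend on $e_n$ only through $u_n$. The entries $a_n$ of the pairs
  $(j,a)\in\bigcup_tJ_t$ therefore form a set $P(u_n)\subseteq\Sigma_U$ of size at most $D$ that
  depends only on $u_n$. Likewise, the second frame has $v_n$ and identity maps in position $n$,
  and gives a set $P'(v_n)\subseteq\Sigma_V$ of size at most $D$ that depends only on $v_n$.
  If $c\in L\cap L'$, then
  \[
    c_n\in\pi_{e_n}(P(u_n))\cap P'(v_n).
  \]
  Label each vertex by a random element of its set, or arbitrarily if the set is empty. Every
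  edge for which this intersection is nonempty is then satisfied with probability at least
  $1/D^2$. So these edges form at most a $D^2\sigma=\gamma/2$ fraction of $E$. Altogether,
  $\Pr[L\cap L'\ne\emptyset]\le\gamma$.

  Fix $\be$ so that this bound holds over the choice of $\bA,\bA'$. For $c\in M_\emptyset$ let
  $p(c)=\Pr_{\bA}[c\in L]$. Since $|L|\le D$, and $L,L'$ are now independent and identically
  distributed,
  \[
    \sum_cp(c)\le D,\qquad p(c)^2=\Pr[c\in L\cap L']\le\gamma .
  \]
  Let $\mathcal{E}_{c,j}$ be the event that $c\in L_t$ for some $t$ with $t_j=0$. It has
  probability at most $p(c)$ and does not depend on $A_j$. If for every $c$ there is a $j$ for
  which $\mathcal{E}_{c,j}$ fails, then setting $\kappa(c)=j$ shows that the frame is good.
  By Theorem \ref{thm:lw},
  \[
    \Pr_{\bA}[(\be,\bA)\text{ is not good}]
    \le\sum_c\Pr\Bigl[\bigcap_j\mathcal{E}_{c,j}\Bigr]
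    \le\sum_cp(c)^{1+\frac1{s-1}}
    \le D\gamma^{\frac1{2(s-1)}}\le\frac12 . \qedhere
  \]
\end{proof}

\end{document}
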